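\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\imi}{\mathbf{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Skew Howe duality with arbitrary specializations]{Sine kernel and height fluctuations for $(GL_n,GL_k)$ skew Howe duality with arbitrary specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
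We study the measure on Young diagrams in the $n\times k$ rectangle given by the dual Cauchy identity, with no assumption on its positive parameters. One explicit quantity $V$ controls both the local statistics and the fluctuations of the boundary. A nontrivial discrete sine process appears exactly when $V\to\infty$ and the predicted density has a limit in $(0,1)$, and the kernel converges at the optimal rate $1/V$. The mean height is within an absolute constant of an explicit shape, and its variance is within an absolute constant of $\frac1{2\pi^2}\log(1+V)$. As applications, we prove the corner conjecture of Betea, Nazarov, Nikitin and Scrimshaw and settle their conjecture for constant $q$: the predicted shapes are correct, but the predicted sine kernel is not.
\end{abstract}

\maketitle

\section{Introduction and main results}

Skew Howe duality \cite{Howe} decomposes $\bigwedge(\mathbb C^n\otimes\mathbb C^k)$ without multiplicities under $GL_n\times GL_k$. On the level of characters it is the dual Cauchy identity, so positive numbers $x_1,\dots,x_n$ and $y_1,\dots,y_k$ define a probability measure
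\begin{equation}\label{eq:mu}
\mu_{n,k}(\lambda)=\frac{s_\lambda(x_1,\dots,x_n)\,s_{\lambda'}(y_1,\dots,y_k)}{\prod_{i,j}(1+x_iy_j)}
\end{equation}
on diagrams in the $n\times k$ rectangle. Betea, Nazarov, Nikitin and Scrimshaw \cite{BNNS} took $k/n\to c$, $x_i=f(i/n)$ and $y_j=g(j/k)$, with $f>0$ and $g\ge0$ piecewise $C^1$. They obtained a limit shape and the discrete sine kernel in the bulk. Our aim is to treat all positive parameters at once, with errors that do not depend on them, and to decide exactly when the sine process appears.

Put $N=n+k$ and place particles at the sites $a_i=k-\lambda_i+i-1\in\{0,\dots,N-1\}$, $1\le i\le n$. The \emph{height function} is $h(t)=\#\{i: a_i<t\}$. The rotated boundary of $\lambda$, scaled by $1/n$, is $F_n(u)=u+\frac2n h(k-nu)$ for $nu\in\mathbb Z$. Let
\[
P(z)=\prod_{i=1}^n(1-x_iz)\prod_{j=1}^k(1+z/y_j).
\]
Sums over $r$ run over the $N$ real roots of $P$, with multiplicity. By \cite[Theorem~1.1]{BNNS}, a case of Okounkov's formula \cite{Ok1}, the particles form a determinantal process with kernel
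\begin{equation}\label{eq:K}
\mcK(a,a')=\frac1{(2\pi\imi)^2}\oint\!\oint\frac{P(w)}{P(z)}\frac{z^a}{w^{a'+1}}\frac{dz\,dw}{z-w}.
\end{equation}
Here $w$ runs over a small circle around $0$. The $z$-contour encloses this circle and the negative roots, but no positive root.

Let $M(R)=\max_{|z|=R}|P(z)|$. For real $0<t<N$ let $R_t$ minimize $M(R)/R^t$, and let $z_t=R_te^{\imi\theta_t}$, $0\le\theta_t\le\pi$, satisfy $|P(z_t)|=M(R_t)$. This point is unique (Lemma~\ref{lem:crit}). Define
\[
\hh(t)=\frac1\pi\int_0^t\theta_\tau\,d\tau,\qquad
V_t=\sin^2\theta_t\,\Bigl|\sum_r\frac{rz_t}{(z_t-r)^2}\Bigr|,\qquad
B_t=\sum_r\Bigl(\frac{rR_t}{r^2+R_t^2}\Bigr)^2 .
\]
Thus $B_t$ roughly counts the roots of modulus comparable to $R_t$. In the theorems below $t$ is an integer with $0<t<N$, and $\frac{\sin\theta l}{\pi l}$ means $\theta/\pi$ when $l=0$.

\begin{thm}[Local law]\label{thm:local}
For every $L\ge1$ there is a constant $C_L$, depending only on $L$, such that
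\[
E(a,a')=R_t^{a'-a}\,\mcK(a,a')-\frac{\sin\theta_t(a-a')}{\pi(a-a')}
\]
satisfies the following bounds.
\begin{enumerate}
\item If $V_t\ge C_L$ and $|a-t|,|a'-t|\le L/\sin\theta_t$, then $|E(a,a')|\le C_L\sin\theta_t/V_t$.
\item If $B_t\ge C_L$ and $|a-t|,|a'-t|\le L$, then $|E(a,a')|\le C_LB_t^{-1/4}$.
\end{enumerate}
\end{thm}

The factor $R_t^{a'-a}$ does not affect correlation functions. The rate in (1) cannot be improved (Section~\ref{sec:const}). Part (2) also applies at edges, at cusps and in frozen regions.

\begin{thm}[Height function]\label{thm:height}
The variable $h(t)$ is distributed as a sum of independent Bernoulli variables. There is an absolute constant $C$ such that
\[
|\EV h(t)-\hh(t)|\le C,\qquad\Bigl|\Var h(t)-\frac1{2\pi^2}\log(1+V_t)\Bigr|\le C .
\]
\end{thm}

Consequently $(h(t)-\hh(t))/\sqrt{\log V_t}$ tends to a centered Gaussian of variance $1/(2\pi^2)$ whenever $V_t\to\infty$, while $h(t)-\hh(t)$ is tight whenever $V_t$ is bounded. Since $V_t\le N$ (Lemma~\ref{lem:V}), Bernstein's inequality gives, for every $A>0$ and uniformly in the parameters,
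\begin{equation}\label{eq:rigid}
\mathbb P\bigl(\max_t|h(t)-\hh(t)|>C_A\log N\bigr)\le N^{-A}.
\end{equation}

The discrete sine process of density $\rho$ is the determinantal process on $\mathbb Z$ with kernel $\frac{\sin\pi\rho(l-l')}{\pi(l-l')}$. The two theorems together characterize its domain of attraction.

\begin{thm}[Criterion for the sine process]\label{thm:iff}
Let $0<\rho<1$, and take any sequence of sizes, positive parameters and sites $t$. The configuration $\{a_i-t\}$ converges in distribution to the discrete sine process of density $\rho$ if and only if $V_t\to\infty$ and $\theta_t\to\pi\rho$.
\end{thm}

We now specialize. Suppose that $k/n\to c\in(0,\infty)$, and that the empirical measures of the $x_i$ and of the $y_j$ converge weakly to probability measures $\alpha,\beta\ne\delta_0$ on $[0,\infty)$. Put
\[
G(z)=\int\frac{x\,d\alpha(x)}{xz-1}+c\int\frac{d\beta(y)}{z+y}.
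\]
For $\alpha\{0\}-1<u<c-c\beta\{0\}$, let $z(u)$ be the Denjoy--Wolff point (see Section~\ref{sec:macro}) of the self-map $z\mapsto(c-u)/G(z)$ of the upper half-plane $\HH$, and put $\rho(u)=\frac1\pi\arg z(u)$. If the critical point equation $zG(z)=c-u$ of \cite{BNNS} has a root in $\HH$, that root is $z(u)$.

\begin{cor}[Bulk asymptotics and limit shape]\label{cor:macro}
If $(k-t)/n\to u$ in this range, then $\{a_i-t\}$ converges to the sine process of density $\rho(u)\in[0,1]$. If $0<\rho(u)<1$, then $V_t$ is of order $n$. If $\alpha\{0\}=\beta\{0\}=0$, then $F_n$ converges uniformly in probability to $\Omega(u)=1+\int_{-1}^u(1-2\rho)$.
\end{cor}

This covers all Riemann integrable $f,g\ge0$ with nonzero integrals, and so answers the first open problem in \cite[Section~7]{BNNS}. Our last two results concern Conjectures~1.8 and~6.2 of that paper.

\begin{thm}[The corner]\label{thm:corner}
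Let $x_i=f(i/n)$ and $y_j=g(j/k)$, where $f,g\ge0$ are piecewise $C^1$ on $[0,1]$ and positive almost everywhere. Put $u_+=\sup\{u:0<\rho(u)<1\}$ and $z_+=\lim_{u\uparrow u_+}z(u)$. The following are equivalent:
\[
\text{\rm(1) } u_+=c;\qquad \text{\rm(2) } z_+=0;\qquad \text{\rm(3) } \lim_{u\uparrow u_+}\Omega'(u)=0;\qquad \text{\rm(4) } \int_0^1f=c\int_0^1\frac1g .
\]
\end{thm}

\begin{thm}[Constant $q$]\label{thm:q}
Fix $0<q\ne1$ and $b\ne0$, and let $x_i=q^{i-1}$, $y_j=q^{b(j-1)}$. Let $h^*(t)$ be the number of positive roots among the $t$ roots of $P$ of smallest modulus, with ties broken arbitrarily. Then
\[
\EV\exp|h(t)-h^*(t)|\le C(q,b)\qquad\text{for all } n,k,t.
\]
No sequence of sites has a sine process of density in $(0,1)$ as its local limit. Hence parts (1) and (2) of \cite[Conjecture~6.2]{BNNS}, on the limit shape, are true, and part (3), on the sine kernel, is false.
\end{thm}

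We next compare these results with earlier work. The closest is \cite{BNNS}, and like that paper we follow Okounkov's saddle point method \cite{Ok2}. Constant parameters give the Krawtchouk ensemble, for which see \cite{Jo,BO}. The measure \eqref{eq:mu} also describes a slice of a weighted Aztec diamond. Laws of large numbers and global fluctuations for such models, including random weights, appear in \cite{BK,BPZ,Zo}. Sufficient conditions for sine-type limits in other inhomogeneous models are given in \cite{GP,ABPW}. A pointwise central limit theorem with logarithmic variance for the Plancherel measure is due to Bogachev and Su \cite{BS}. The Bernoulli decomposition is standard for Hermitian kernels and is used for dimer heights in \cite{Ke}; for \eqref{eq:K} we derive it from total positivity. For fixed $q$, Nikitin \cite{Ni} found edge limits of the $q$-Krawtchouk ensemble, and Knizel and Petrov \cite{KP} studied a related ``barcode'' process for $q$-Racah tilings. We know of no earlier estimates for \eqref{eq:mu} that are uniform in the parameters, and of no necessary condition for the sine limit.

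The main new tool is a pair of integration contours whose geometry is controlled independently of $P$. Section~\ref{sec:kernel} derives exact formulas for the height function. Section~\ref{sec:asym} constructs the contours and proves Theorems~\ref{thm:local}--\ref{thm:iff}. Section~\ref{sec:ex} treats the specializations, and Section~\ref{sec:end} lists open problems.

\section{Correlation kernel and height function}\label{sec:kernel}

Fix an integer $0<t<N$ and put $\Phi(z)=z^{-t}P(z)$. For $0\le a<N$ write $z^a/P(z)=F^a_+(z)+F^a_-(z)$, where $F^a_+$ and $F^a_-$ are the sums of the principal parts at the positive and at the negative roots. Set $F_\pm=F^t_\pm$, so that $F_++F_-=1/\Phi$. Evaluating the $z$-integral in \eqref{eq:K} gives
\begin{equation}\label{eq:coef}
\mcK(a,a')=[w^{a'}]\,P(w)F_+^a(w),\qquad \delta_{aa'}-\mcK(a,a')=[w^{a'}]\,P(w)F_-^a(w).
\end{equation}
The next two lemmas are preserved under limits, so in their proofs we assume that the roots are simple. Then $F^a_\pm(w)=\sum_{\pm r>0}r^a/(P'(r)(w-r))$. It follows that $\mcK$ is the projection onto $U_+$ along $U_-$, where $U_\pm$ is spanned by the vectors $(r^a)_{0\le a<N}$ with $\pm r>0$.

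\begin{lemma}\label{lem:bern}
All zeros of $\xi\mapsto\EV\xi^{h(t)}$ lie in $(-\infty,0]$. Hence $h(t)$ is distributed as a sum of independent Bernoulli variables.
\end{lemma}

\begin{proof}
Let $D_\xi$ multiply the coordinates $a<t$ by $\xi$ and fix the others. Then $\EV\xi^{h(t)}=\det(1-\mcK+D_\xi\mcK)$. If this vanishes at some $\xi\ne0$, there is a nonzero complex vector $v\in U_+$ with $D_\xi v\in U_-$.

A nonzero real combination of $m$ geometric sequences with distinct positive ratios has at most $m-1$ sign changes, whatever signs are given to its zero entries \cite{GK}. So nonzero real vectors in $U_+$ have at most $n-1$ sign changes. Multiplying by $(-1)^a$, we see that those in $U_-$ have at least $(N-1)-(k-1)=n$.

Replace the zero entries of $v$ by $1$, call the result $p$, and put $p'=D_\xi p$. For almost every $\phi$, the vector $\Re(e^{\imi\phi}p)$ has at most $n-1$ sign changes and $\Re(e^{\imi\phi}p')$ has at least $n$. Averaging over $\phi$ gives
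\[
\sum_a\angle(p_a,p_{a+1})\le\pi(n-1),\qquad\sum_a\angle(p'_a,p'_{a+1})\ge\pi n,
\]
where the angles lie in $[0,\pi]$. The two sums differ only in the term $a=t-1$, and by at most $|\arg\xi|$. Thus $\xi<0$.
\end{proof}

We write $F[w,w']=(F(w)-F(w'))/(w-w')$.

\begin{lemma}\label{lem:mom}
Let $J(w,w')=\Phi(w)\Phi(w')F_+[w,w']F_-[w,w']$, which is a Laurent polynomial in $w$ and $w'$. With integrals over small circles around $0$,
\[
\EV h(t)=-\frac1{2\pi\imi}\oint F_+\,d\Phi,\qquad \Var h(t)=\frac1{(2\pi\imi)^2}\oint\!\oint J(w,w')\,dw\,dw'.
\]
\end{lemma}

\begin{proof}
For roots $r,r'$, summing a geometric series gives
\[
\sum_{a<t}r^a\,[w^a]\frac{P(w)}{w-r'}=-\frac{r^t}{2\pi\imi}\oint\frac{\Phi(w)\,dw}{(w-r)(w-r')}.
\]
Insert \eqref{eq:coef} into $\EV h(t)=\sum_{a<t}\mcK(a,a)$ and $\Var h(t)=\sum_{a,a'<t}\mcK(a,a')(\delta_{aa'}-\mcK(a',a))$. The first sum becomes $\frac1{2\pi\imi}\oint\Phi\,dF_+$, and we integrate by parts. The second becomes the stated double integral, because $F_\pm[w,w']=-\sum_{\pm r>0}r^t/(P'(r)(w-r)(w'-r))$. The poles of these two factors are cancelled by $\Phi(w)\Phi(w')$.
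\end{proof}

\section{Asymptotics}\label{sec:asym}

Constants implied by $O$, $\lesssim$ and $\asymp$ are absolute, except that they may depend on $L$ in Section~\ref{sec:local}. The letter $\kappa$ denotes a positive absolute constant that may change from line to line.

\subsection{The critical point}

The action is $S_t(z)=\sum_r\log(1-z/r)-t\log z$. We use principal branches on $\HH$ and extend them by continuity to the real axis. Note that $V_t=|S_t''(z_t)|(\Im z_t)^2$ once we know that $S_t'(z_t)=0$.

\begin{lemma}\label{lem:crit}
The point $z_t$ is unique, depends continuously on $t$, and satisfies $S_t'(z_t)=0$. Any zero of $S_t'$ in $\HH$ equals $z_t$. Moreover $\hh(t)=-\frac1\pi\Im S_t(z_t)$, and
\begin{equation}\label{eq:H}
S_t'(z)=-\frac{(z-z_t)(z-\bar z_t)}{z^2}H(z),\qquad H(z)=\sum_r\frac{r^2}{|r-z_t|^2}\frac1{r-z}+\frac{m}{z_t-z}.
\end{equation}
Here $m=0$ if $z_t\in\HH$, and $m=z_t^2S_t''(z_t)\ge0$ if $z_t$ is real. In particular $H$ maps $\HH$ to $\HH$.
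\end{lemma}

\begin{proof}
The function $\log|P(Re^{\imi\phi})|=\frac12\sum_r\log(1+R^2/r^2-2(R/r)\cos\phi)$ is strictly concave in $\cos\phi$. So it has a unique maximum point on the upper half-circle, and any nonreal critical point on the circle is a maximum point. At the maximum $zP'/P$ is real, and by the envelope theorem it equals $d\log M/d\log R$.

This derivative is continuous and, by Hadamard's three circles theorem, nondecreasing from $0$ to $N$. It is strictly increasing, since $zP'/P=t$ has finitely many solutions. This proves the first two sentences of the lemma. For all but finitely many $t$ the point $z_t$ is analytic in $t$, and $\frac{d}{dt}S_t(z_t)=-\log z_t$. Also $\Im S_t(z_t)\to0$ as $t\to0$. The formula for $\hh$ follows.

The rational function $z^2S_t'(z)/((z-z_t)(z-\bar z_t))$ vanishes at infinity, and \eqref{eq:H} is its partial fraction expansion. For real $z_t$ we have $m\ge0$ because $|P|$ is maximal on the circle at $z_t$.
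\end{proof}

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item We have $|V_t-V_{t'}|\le10|t-t'|$. Adjoining one nonzero real root to $P$ changes $V_t$ by at most $10$.
\item We have $V_t\le\sum_r\min(|r|/R_t,R_t/|r|)\le N$ and $V_t\le10\min(t,N-t)$.
\item For integer $t$, we have $V_t\ge\frac12|\sin\pi\hh(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider $S=S_t+\tau\log(z-r_0)$ with $r_0$ real, where either $r_0=0$ or $0\le\tau\le1$. Let $z\in\HH$ be a critical point of $S$, and put $y=\Im z$ and $V=y^2|S''(z)|$. The factorization \eqref{eq:H} holds for $S$, with nonnegative weights on the roots. The Schwarz--Pick lemma gives $|H'/H|\le1/y$, so $S''(z)\ne0$ and $|S'''(z)|\le7|S''(z)|/y$. Differentiating in $\tau$,
\[
|\dot z|=\frac1{|z-r_0||S''|}\le\frac yV,\qquad
|\dot V|\le y^2\bigl(|S'''||\dot z|+y^{-2}\bigr)+2y|S''||\dot z|\le10 .
\]
While $V$ stays bounded below, $z$ has bounded hyperbolic speed and cannot leave $\HH$. Starting from the endpoint with the larger $V$ gives (1).

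(2) The first bound follows from $|z_t-r|\ge\sin\theta_t\max(R_t,|r|)$. It shows that $V_t\to0$ as $t\to0$ or $t\to N$, so (1) gives the second bound.

(3) Put $\varrho^2=|\sin\pi\hh(t)|$ and assume $\varrho>0$, so that $z_t\in\HH$. The disc $\{\zeta:|\zeta/\Phi(z_t)-1|<\varrho^2\}$ misses the real axis. Hence the component of its preimage under $\Phi$ that contains $z_t$ lies in $\HH$. There $\Phi$ is proper and has a single critical point, which is simple. By the Riemann--Hurwitz formula, $\Phi=\Phi(z_t)(1+\xi^2)$ for a conformal coordinate $\xi$ ranging over $|\xi|<\varrho$. The Schwarz lemma gives $2/|S_t''(z_t)|=|dz/d\xi(0)|^2\le4(\Im z_t)^2/\varrho^2$.
\end{proof}

\subsection{Integration contours}

Dividing all roots by $R$ preserves $\mu_{n,k}$ and multiplies $\mcK(a,a')$ by $R^{a'-a}$. So we assume $R_t=1$, and we drop the index $t$ from $\theta$, $V$ and $B$. Write $z=e^s$ with $s=\sigma+\imi\phi$ and $0<\phi<\pi$, and put
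\[
\ell=|s-\imi\theta|,\qquad \sS(s)=S_t(e^s)-S_t(z_t),\qquad Q(s)=\cosh s-\cos\theta,\qquad\delta=\frac{|z-z_t|}{|z-\bar z_t|}.
\]
Then $\sS'=-2QH$ and
\begin{equation}\label{eq:Q}
2|Q|=|z-z_t||z-\bar z_t|/|z|,\qquad \delta|Q|=\cosh\sigma-\cos(\phi-\theta).
\end{equation}

Assume now that $0<\theta<\pi$, and let $\Lambda=2\sin\theta\,|H(z_t)|=V/\sin^2\theta$. By the Schwarz--Pick lemma, $|H(z)/H(z_t)|$ lies between $\frac{1-\delta}{1+\delta}$ and its reciprocal. Also $\frac{1-\delta}{1+\delta}\ge\frac{1-\delta^2}4=\Im z\,\sin\theta/|z-\bar z_t|^2$. Therefore
\begin{equation}\label{eq:Sprime}
|\sS'|\ge\tfrac12\Lambda\,\delta\sin\phi\quad\text{everywhere},\qquad |\sS'|\asymp\Lambda\ell\quad\text{for }\ell\le\tfrac12\sin\theta .
\end{equation}

\begin{lemma}\label{lem:cont}
There are smooth curves $\mcZ$ and $\mcW$ through $\imi\theta$ in the strip $0<\phi<\pi$ with the following properties.
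\begin{enumerate}
\item $\mcZ$ is a graph over $\sigma\in\RR$, with tangents within $9\pi/32$ of the horizontal. $\mcW$ is a graph over $0<\phi<\pi$, with tangents within $5\pi/32$ of the vertical.
\item Moving away from $\imi\theta$, the function $\Re\sS$ increases on $\mcZ$ and decreases on $\mcW$. On both curves $|d\Re\sS|\gtrsim|d\sS|$.
\item $\Re\sS\ge\kappa\Lambda\min(\ell^2,\ell)$ on $\mcZ$, and $\Re\sS\le-\kappa\Lambda\ell^2$ on $\mcW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\frac1{16}(\frac\pi2-\arg H)$, so that $|\eta|<\pi/32$, and consider the smooth vector field $X=\imi\,\overline Q\,e^{\imi\eta}$. Since $\arg H+\eta\in(\frac\pi{32},\frac{31\pi}{32})$,
\begin{equation}\label{eq:X}
\Re(\sS'X)=2|Q|^2|H|\sin(\arg H+\eta)\gtrsim|\sS'||X|.
\end{equation}
The only zero of $X$ is $\imi\theta$. Its linearization there is $\sin\theta\,e^{\imi\eta}\,\overline{(s-\imi\theta)}$, so it is a hyperbolic saddle. Let $\mcZ$ be the unstable curve and $\mcW$ the stable curve. Then (2) follows from \eqref{eq:X}.

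We confine the curves by following $A=\arg Q$. Let $\sigma>0$, so that $A$ and $\gamma=\arg\sinh s$ lie in $(0,\pi)$. We have
\[
2\gamma=\arg(\cosh s+1)+\arg(\cosh s-1),\qquad 0<\arg(\cosh s+1)\le A\le\arg(\cosh s-1)<\pi,
\]
and hence $A<2\gamma<A+\pi$. The derivative of $A$ along $X$ is
\[
\Im(X\sinh s/Q)=|\sinh s|\,\sin(\gamma+\tfrac\pi2-2A+\eta),\qquad
\tfrac\pi2-\tfrac{3A}2<\gamma+\tfrac\pi2-2A<\pi-\tfrac{3A}2 .
\]
It is positive at $A=\pi/8,\pi/4$ and negative at $A=3\pi/4,7\pi/8$. The reflection $s\mapsto-\bar s$ treats $\sigma<0$ in the same way, since we used only $|\eta|<\pi/32$. So the set $|\Re Q|\le|\Im Q|$ is invariant under the forward flow, and the set $|\Im Q|\le\tan(\pi/8)|\Re Q|$ is invariant under the backward flow. By the linearization, $\mcZ$ starts in the first set and $\mcW$ in the second. Since $\arg X=\frac\pi2-\arg Q+\eta$, the bounds on the tangents follow.

On $\mcZ$ we have $|Q|\le\sqrt2\,|\sinh\sigma|\sin\phi$, so \eqref{eq:Q} gives
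\begin{equation}\label{eq:sin}
\sin\phi\ge\delta\sin\phi\ge\tanh(|\sigma|/2)/\sqrt2 .
\end{equation}
Thus $\mcZ$ never reaches the boundary of the strip and extends to all $\sigma$. The curve $\mcW$ has bounded slope and meets no other zero of $X$, so it extends to $\phi=0$ and $\phi=\pi$. This proves (1).

On $\mcZ$, part (3) follows by integrating \eqref{eq:Sprime} and using (2) and \eqref{eq:sin}. On $\mcW$ we use $\delta\ge|\sin\frac{\phi-\theta}2|/\sin\frac{\phi+\theta}2$. For $\frac\theta2\le\phi\le\frac{\theta+\pi}2$, concavity gives $\sin\phi\ge\frac12\sin\frac{\phi+\theta}2$. Hence $|\sS'|\gtrsim\Lambda\ell$ there, which proves (3) on this range. Monotonicity extends the bound to the rest of $\mcW$.
\end{proof}

Let $Z$ and $W$ be the images of $\mcZ$ and $\mcW$ under $\exp$, completed by their complex conjugates. Then $W$ is a closed Lipschitz graph in polar coordinates, on which $|w|\asymp1$. We orient it counterclockwise. The contour $Z$ passes upward through $0$ and separates the negative axis, on its left, from the positive axis. It cuts $W$ into a left arc $W_-$ and a right arc $W_+$.

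Extend $\ell$ to the lower half-plane by $\ell(\bar z)=\ell(z)$. By Lemma~\ref{lem:cont}(1), the two curves lie in double cones separated by an angle of at least $\pi/16$. So for $z\in Z$ and $w\in W$,
\begin{equation}\label{eq:dist}
|z-w|\gtrsim\max(1,|z|)\min(1,\ell(z)+\ell(w)).
\end{equation}
If $z$ and $w$ lie in opposite half-planes, then also $|z-w|\gtrsim\max(1,|z|)\sin\theta$. This follows from \eqref{eq:dist} when $\ell(z)\ge\frac12\sin\theta$, and from $|z-w|\ge|\Im z|$ otherwise.

By the residue theorem,
\begin{equation}\label{eq:cauchy}
\frac1{2\pi\imi}\int_Z\frac{z^a\,dz}{P(z)(z-w)}=\begin{cases}F^a_+(w)&\text{on the left of }Z,\\-F^a_-(w)=F^a_+(w)-w^a/P(w)&\text{on the right of }Z.\end{cases}
\end{equation}
Compute the coefficient in \eqref{eq:coef} by integrating over $W$. With $l=a-t$ and $l'=a'-t$, this gives
\begin{equation}\label{eq:E}
\mcK(a,a')=\frac{\sin\theta(l-l')}{\pi(l-l')}+\frac1{(2\pi\imi)^2}\int_W\!\int_Z\frac{\Phi(w)}{\Phi(z)}\frac{z^l}{w^{l'+1}}\frac{dz\,dw}{z-w}.
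\end{equation}
This identity uses only the geometry of the contours and the fact that they cross at $e^{\pm\imi\theta}$.

\subsection{Bulk and frozen regions}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(1) Put $\varepsilon=\sin\theta/\sqrt V=\Lambda^{-1/2}$. We have $|l|,|l'|\le L/(\varepsilon\sqrt V)$. So for $V\ge C_L$, Lemma~\ref{lem:cont}(3) gives
\[
\bigl|\Phi(w)\Phi(z)^{-1}z^lw^{-l'}\bigr|\lesssim e^{-\kappa(\ell(z)+\ell(w))/\varepsilon}.
\]
Any part of the double integral in \eqref{eq:E} on which $|z-w|\gtrsim\max(1,|z|)\sin\theta$ is therefore $O(\varepsilon^2/\sin\theta)=O(\sin\theta/V)$. By \eqref{eq:dist} and conjugation, it remains to treat $z$ and $w$ both within a small multiple of $\sin\theta$ of $z_t$.

By \eqref{eq:Sprime} and Cauchy's estimates, $\xi=\sqrt{\sS}$ is a conformal coordinate near $\imi\theta$. Its inverse is defined for $|\xi|\le2\varrho$, where $\varrho=\kappa\sqrt V$, and satisfies $|s(\xi)-s(\xi')|\asymp\varepsilon|\xi-\xi'|$. Keep only the arcs of $\mcZ$ and $\mcW$ up to their first exits from $|\xi|\le\varrho$. With $s=s(\xi)$ and $s'=s(\xi')$, the integrand becomes
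\[
e^{\xi'^2-\xi^2}\,\Psi(\xi,\xi')\,\frac{d\xi\,d\xi'}{\xi-\xi'},\qquad
\Psi=e^{ls-l's'}\,\frac{\xi-\xi'}{1-e^{s'-s}}\,\frac{ds}{d\xi}\frac{ds'}{d\xi'} .
\]
The function $\Psi$ is holomorphic and $O(\varepsilon)$ for $|\xi|,|\xi'|\le2\varrho$.

By Lemma~\ref{lem:cont}(2), the four half-arcs lie in disjoint sectors of half-angle $\pi/4-\kappa$ around the half-axes. Deform each one, inside its sector, to a radius along the axis followed by an arc of the circle $|\xi|=\varrho$. The circular arcs contribute $O(\varepsilon\varrho e^{-\kappa\varrho^2})$. On the two diameters we have $\Psi=\Psi(0,0)+O(\varepsilon(|\xi|+|\xi'|)/\varrho)$. The constant term integrates to zero, by the symmetry $(\xi,\xi')\mapsto(-\xi,-\xi')$. The total is $O(\varepsilon/\varrho)=O(\sin\theta/V)$.

(2) Repeat the construction of Lemma~\ref{lem:cont} with $\eta=0$. The curves are now explicit: $\mcW$ is $\sigma=0$, and $\mcZ$ is $\cos\phi=\sigma\cos\theta/\sinh\sigma$. Lemma~\ref{lem:cont}(1) and formulas \eqref{eq:sin}, \eqref{eq:dist} and \eqref{eq:E} hold as before. They extend to $\theta\in\{0,\pi\}$ by continuity of the contours in $\theta$, since $z_t$ is not a root of $P$.

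Along these curves $\Re\sS$ is monotone in the same directions as before, and $|d\Re\sS|=2|Q|\Im H\,|ds|$. From \eqref{eq:H} and $|r-z|^2\le(1+r^2)(1+|z|^2)$ we get
\begin{equation}\label{eq:ImH}
\Im H\ge\frac{B\sin\phi}{4\cosh\sigma}.
\end{equation}
By \eqref{eq:Q}, $|Q|\gtrsim\min(\ell,1)^2\cosh\sigma$. Also $\sin\phi\gtrsim\min(\ell,1)$ on $\mcZ$, and on the part $\frac\theta2\le\phi\le\frac{\theta+\pi}2$ of $\mcW$. Integration and monotonicity give $|\Re\sS|\gtrsim B\min(\ell^4,\ell)$ on both curves. By \eqref{eq:dist}, the double integral in \eqref{eq:E} is $O(B^{-1/4})$ once $B\ge C_L$.
\end{proof}

\subsection{Height function in the bulk}\label{sec:bulkheight}

We prove the two estimates of Theorem~\ref{thm:height} when $V\ge\frac14$. Multiply $\Phi$ by a positive constant so that $|\Phi(z_t)|=1$. The factors $F_\pm$ scale inversely, so Lemma~\ref{lem:mom} is unaffected. Put
\[
\varepsilon=\frac{\sin\theta}{10\sqrt V}\le\frac{\sin\theta}5,\qquad\omega(w)=\frac1{\varepsilon+\ell(w)} .
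\]
Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:onW}
|\Phi|\lesssim e^{-\kappa\ell/\varepsilon}\text{ on }W,\qquad\int_W|d\Phi|\lesssim1,\qquad\int_W\omega^2\,|dw|\lesssim\frac1\varepsilon .
\end{equation}
For the middle bound, note that $|d\Phi|\lesssim\bigl|d|\Phi|\bigr|$ on $W$, and that $|\Phi|\le1$ is monotone on each of four arcs.

Lower the graph $\mcZ$ by $\max(\varepsilon-|\sigma|,0)$, and let $Z'$ be the resulting contour. The moved part lies in $\varepsilon/4\le\ell\le2\varepsilon$, where $|\Phi|\asymp1$ by \eqref{eq:Sprime}. So $\int_{Z'}|\Phi(z)|^{-1}|dz/z|\lesssim\varepsilon$. If $z\in Z'$, and $w$ lies on $W_-$ or in one of the two discs $\ell\le\varepsilon/8$, then $w$ is on the left of $Z'$ and $|z-w|\gtrsim\max(1,|z|)/\omega(w)$. We use \eqref{eq:cauchy} with $Z'$, and argue symmetrically for $F_-$ by raising the graph. This gives
\begin{equation}\label{eq:F}
|F_\pm(w)|\lesssim1,\qquad|F_\pm[w,w']|\lesssim\varepsilon\,\omega(w)\,\omega(w')\qquad\text{for }w,w'\in W_\mp\cup\{\ell\le\varepsilon/8\}.
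\end{equation}

\emph{The mean.} In Lemma~\ref{lem:mom}, deform the circle to $W_-\cup\Gamma$. Here $\Gamma$ runs from $\bar z_t$ to $z_t$ on the right of $Z$, and crosses the real axis once, before the first positive root. On $\Gamma$ write $F_+\,d\Phi=dS_t-F_-\,d\Phi$. The last term is holomorphic on the right of $Z$, so we may move its path to $W_+$. Then
\[
\EV h(t)=-\frac1\pi\Im S_t(z_t)-\frac1{2\pi\imi}\int_{W_-}F_+\,d\Phi+\frac1{2\pi\imi}\int_{W_+}F_-\,d\Phi=\hh(t)+O(1),
\]
by \eqref{eq:onW} and \eqref{eq:F}.

\emph{The variance.} We integrate $J$ over $W\times W$. First let $w,w'\in W_\mp$ lie on the same arc. Since $F_++F_-=1/\Phi$,
\[
J=-F_\pm[w,w']\,\Phi[w,w']-\Phi(w)\Phi(w')F_\pm[w,w']^2 .
\]
The second term integrates to $O(1)$ by \eqref{eq:onW} and \eqref{eq:F}. For the first term, bound $|\Phi(w)-\Phi(w')|$ by $\int|d\Phi|$ over the shorter arc of $W$ joining $w$ and $w'$. The length of that arc is comparable to $|w-w'|$. For each $v\in W$, Hilbert's inequality $\iint_{p,p'>0}\frac{f_1(p)f_2(p')}{p+p'}\le\pi\|f_1\|_2\|f_2\|_2$ gives
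\[
\iint_{v\text{ on the shorter arc}}\frac{\varepsilon\,\omega(w)\omega(w')}{|w-w'|}\,|dw||dw'|\lesssim\varepsilon\int_W\omega^2\,|dw|\lesssim1 .
\]
Integrating this against $|d\Phi(v)|$ shows that the first term also contributes $O(1)$.

Next let $w\in W_+$ and $w'\in W_-$, so that $|w-w'|\gtrsim\ell(w)+\ell(w')$. Put $Y=F_-(w)+F_+(w')$, which is $O(1)$. Then
\[
J=-\frac{(1-\Phi(w)Y)(1-\Phi(w')Y)}{(w-w')^2}=-\frac1{(w-w')^2}+O\Bigl(\frac{|\Phi(w)|+|\Phi(w')|}{(\ell(w)+\ell(w'))^2}\Bigr).
\]
Where both $\ell(w)$ and $\ell(w')$ are at most $\varepsilon/8$, we have $J=O(\varepsilon^{-2})$ by \eqref{eq:F}, so this region contributes $O(1)$. Outside it, the error term integrates to $O(1)$ by \eqref{eq:onW}. So does the main term over the region where exactly one of $\ell(w),\ell(w')$ is at most $\varepsilon/8$.

What remains is the integral of $-(w-w')^{-2}$ over the product of the two arcs on which $\ell\ge\varepsilon/8$. Let $p\in W_+$ and $p'\in W_-$ be their upper endpoints. The antiderivative $\log(w-w')$ gives
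\[
\Re\iint\frac{dw\,dw'}{(w-w')^2}=2\log\frac{|p-\bar p'|}{|p-p'|}=2\log\frac{\sin\theta}\varepsilon+O(1)=\log V+O(1).
\]
The pair of arcs occurs in both orders, and $(2\pi\imi)^{-2}=-1/(4\pi^2)$. Hence $\Var h(t)=\frac1{2\pi^2}\log V+O(1)$.

\subsection{Height function at the remaining points}

Now let $V_t<\frac14$. We must show that $\EV h(t)=\hh(t)+O(1)$ and $\Var h(t)=O(1)$. This is trivial for $t=1$, so assume $t\ge2$. We adjoin one root $r_0\in\RR\setminus\{0\}$, chosen so that Section~\ref{sec:bulkheight} applies, and mark the new objects with a tilde.

The new root is an extra parameter $x$ or $y$, that is, an extra row or column of the $0$--$1$ matrix in the dual RSK sampling of $\lambda$ \cite[Section~2]{BNNS}. This couples $\lambda\subseteq\tilde\lambda$ so that $\tilde\lambda/\lambda$ is a horizontal or a vertical strip. In the first case $\tilde a_i\le a_i<\tilde a_{i+1}$, and in the second $\tilde a_i-a_i\in\{0,1\}$. In both cases $|\tilde h(t)-h(t)|\le1$.

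Suitably normalized, $|(r_0-z)P(z)|$ depends continuously on $r_0\in\RR\cup\{\infty\}$. By the uniqueness in Lemma~\ref{lem:crit}, so does $\tilde z_t$. It equals $z_t$ at $r_0=\infty$ and $z_{t-1}$ at $r_0=0$. Therefore
\[
\tilde\hh(t)=-\tfrac1\pi\bigl(\Im S_t(\tilde z_t)+\arg(1-\tilde z_t/r_0)\bigr)
\]
is continuous on each half-axis of $r_0$. It tends to $\hh(t)$ as $r_0\to\pm\infty$, to $\hh(t-1)+1$ as $r_0\downarrow0$, and to $\hh(t-1)$ as $r_0\uparrow0$. So it takes every value in $(\hh(t-1),\hh(t-1)+1)$, except possibly $\hh(t)$.

Choose $r_0$ so that $\tilde\hh(t)$ lies in this interval and $|\sin\pi\tilde\hh(t)|\ge\frac12$. Then $|\tilde\hh(t)-\hh(t)|\le1$, and $\frac14\le\tilde V_t\le11$ by Lemma~\ref{lem:V}. Section~\ref{sec:bulkheight} gives $\EV(\tilde h(t)-\tilde\hh(t))^2=O(1)$, and hence $\EV(h(t)-\hh(t))^2=O(1)$. With Lemma~\ref{lem:bern}, this completes the proof of Theorem~\ref{thm:height}. \qed

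\subsection{Criterion for the sine process}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If $V_t\to\infty$, then $\min(t,N-t)\to\infty$ by Lemma~\ref{lem:V}(2). Sufficiency now follows from Theorem~\ref{thm:local}(1).

Conversely, assume convergence to the sine process, and suppose that $V_t\le V^*$ along a subsequence. Fix a positive integer $L$. Eventually $t+L<N$, and $V_{t+L}\le V^*+10L$ by Lemma~\ref{lem:V}(1). Theorem~\ref{thm:height} and the triangle inequality for standard deviations give
\[
\Var\bigl(h(t+L)-h(t)\bigr)\le\Bigl(\sqrt{\tfrac1{2\pi^2}\log L}+C'\Bigr)^2,
\]
where $C'$ depends only on $V^*$. The left side converges to the variance of the number of particles of the sine process on $L$ consecutive sites. That variance is
\[
\sum_{j\ne0}\min(|j|,L)\,\frac{\sin^2\pi\rho j}{\pi^2j^2}=\frac1{\pi^2}\log L+O_\rho(1).
\]
This is a contradiction for large $L$, so $V_t\to\infty$. Theorem~\ref{thm:local}(1) with $a=a'=t$ then gives $\theta_t\to\pi\rho$.
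\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Constant functions}\label{sec:const}

Let $n=k$ be even and $x_i=y_j=1$. Then $P=(1-z^2)^n$, $z_n=\imi$ and $V_n=n$. In the following difference the factor $z-w$ in \eqref{eq:K} cancels, and we get
\[
\mcK(n+1,n)-\mcK(n,n-1)=\binom n{n/2}\frac1{2\pi}\int_\RR\frac{v^n\,dv}{(1+v^2)^n}\sim\frac2{\pi n}.
\]
Theorem~\ref{thm:local} approximates both entries by the same number. So the rate $1/V_t$ is attained.

\subsection{Convergent specializations}\label{sec:macro}

A holomorphic self-map of $\HH$ other than the identity has a unique \emph{Denjoy--Wolff point}. It is the fixed point in $\HH$ if there is one. Otherwise it is the unique boundary fixed point with angular derivative at most $1$. We use a theorem of Heins \cite{He}, in the form of \cite[Theorem~1.1]{BBH}: if self-maps converge pointwise to a self-map other than the identity, then their Denjoy--Wolff points converge on the Riemann sphere.

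\begin{proof}[Proof of Corollary~\ref{cor:macro}]
Parameters equal to zero may be replaced by sufficiently small positive ones. The map $tP/P'$ sends $\HH$ to $\HH$ and fixes $z_t$. If $z_t$ is real, the derivative there is $1-z_t^2S_t''(z_t)/t\le1$. So $z_t$ is its Denjoy--Wolff point. Since $P'/(nP)\to G$ on $\HH$, Heins's theorem gives $z_t\to z(u)$. It also shows that $z(u)$ is continuous in $u$.

Along the imaginary axis, $zG(z)$ tends to $c\beta\{0\}$ at $0$ and to $1+c-\alpha\{0\}$ at $\infty$. For $u$ in the stated range, the angular derivative condition therefore excludes $z(u)=0$ and $z(u)=\infty$. Hence $B_t$ is of order $n$, and Theorem~\ref{thm:local}(2) gives the local limit. If $z(u)\in\HH$, then \eqref{eq:ImH} gives $\frac12B_t\sin^4\theta_t\le V_t\le N$.

If there are no atoms at $0$, dominated convergence gives $\hh(k-nu)/n\to\int_u^c\rho$ uniformly. Now apply \eqref{eq:rigid}. Finally $h(N)=n$ shows that $\int_{-1}^c\rho=1$, which identifies the limit as $\Omega$.
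\end{proof}

\subsection{At the corner}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Put $\tau=c-u$ and
\[
T(z)=zG(z)=c\int_0^1\frac{z\,ds}{z+g(s)}-\int_0^1\frac{f(s)z\,ds}{1-f(s)z}.
\]
If $\inf g>0$, then near $0$ we have $T(z)=-m_1z-m_2z^2+O(z^3)$, where
\[
m_1=\int f-c\int g^{-1},\qquad m_2=\int f^2+c\int g^{-2}>0 .
\]
If $\inf g=0$, then $\int g^{-1}=\infty$, because $g$ is Lipschitz on each piece. In that case (4) fails, and $T(z)\to0$ and $T'(z)\to+\infty$ as $z\downarrow0$.

If (4) holds, then $T(z)=\tau$ has a root $\imi\sqrt{\tau/m_2}+O(\tau)$ in $\HH$ for small $\tau>0$. So $z(u)\to0$ and $\rho(u)\to\frac12$ as $u\uparrow c$. This gives (1), (2) and (3).

If (4) fails, then in either case $T(z)=\tau$ has, for small $\tau>0$, a real root near $0$ with $zT'(z)>0$. This root is a fixed point of $\tau/G$ with derivative $1-zT'(z)/\tau<1$, so it equals $z(u)$. Hence $u_+<c$. By continuity, $z_+=z(u_+)$ is real and nonzero, and $\Omega'(u_+)=\pm1$. So (1), (2) and (3) all fail.
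\end{proof}

\begin{remark}
Some regularity of $g$ is needed. Take $g(s)=s^\gamma$ with $\frac12<\gamma<1$, and $f=c/(1-\gamma)$, so that (4) holds. Rescaling $s$ gives $T(z)=-Az^{1/\gamma}+O(z^2)$ with $A>0$, in sectors avoiding the negative axis. Thus $z(u)\sim(\tau/A)^\gamma e^{\imi\pi\gamma}$. Here (1) and (2) hold, but $\Omega'$ tends to $1-2\gamma\ne0$.
\end{remark}

\subsection{Constant $q$}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Put $D=\sup_R\sum_r\min(|r|/R,R/|r|)\ge1$. The roots form two geometric progressions, so $D$ is bounded in terms of $q$ and $b$. By Lemma~\ref{lem:V}(2), $V_t\le D$. Theorem~\ref{thm:iff} therefore excludes a sine limit, and Theorem~\ref{thm:height} bounds $\Var h(t)$.

Jensen's formula and the triangle inequality give
\[
0\le\log M(R)-\sum_r\log^+(R/|r|)\le D .
\]
Compare the slope $t$ of the convex function $\log M(e^\sigma)$ at $\sigma=\log R_t$ with its increments over the two adjacent unit intervals. At most $eD$ roots have $R_t/e\le|r|\le eR_t$, so we get $t=\#\{|r|<R_t\}+O(D)$. Moreover,
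\[
\arg(1-z_t/r)=\begin{cases}\theta_t-\pi\mathbf 1_{r>0}+O(|r|/R_t)&\text{if }|r|<R_t,\\O(R_t/|r|)&\text{if }|r|\ge R_t.\end{cases}
\]
By Lemma~\ref{lem:crit}, $\hh(t)=\#\{0<r<R_t\}+O(D)=h^*(t)+O(D)$. A sum $h$ of independent Bernoulli variables satisfies $\EV e^{\pm(h-\EV h)}\le e^{\Var h}$, so the exponential bound follows.

It remains to read off the shape from $h^*$. For $b<0$, both progressions start at modulus $1$ and run in the same direction, with logarithmic steps $|\log q|$ and $|b\log q|$. Until one of them ends, the positive roots make up the fraction $b/(b-1)$ of the merged list, up to a bounded error. The limit shape is thus a segment of slope $\frac{1+b}{1-b}$. It starts at the left corner for $q>1$ and at the right corner for $q<1$, and the rest of the shape is frozen. For $b>0$, the moduli of the two progressions lie on opposite sides of $1$. The limit diagram is then empty for $q<1$ and full for $q>1$. These are the conjectured shapes.
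\end{proof}

\begin{remark}
Formula \eqref{eq:E} also shows what replaces the sine kernel. Take $b=-1$, $q>1$, $n=k$ and even $t$, with $t\to\infty$ and $N-t\to\infty$. Divide the roots by $q^{t/2+1-n}$, and use $Z=\imi\RR$ and $W=\{|w|=1\}$. Up to a constant, $\Phi$ is then a partial product of
\[
\Theta(z)=\prod_{j\ge0}(1-q^{-2j}z^2)(1-q^{-2j-2}z^{-2}).
\]
Every factor exceeds $1$ on $Z$. By dominated convergence, the kernel tends to the right side of \eqref{eq:E} with $\theta=\pi/2$ and $\Phi=\Theta$.
\end{remark}

\section{Conclusion and open problems}\label{sec:end}

The point $z_t$ and the number $V_t$ determine the mean and variance of the height up to absolute constants, and they decide whether the local limit is a nontrivial sine process. We have not addressed the following questions.
\begin{enumerate}
\item Which processes arise, on the lattice or after rescaling, when $V_t$ stays bounded? A complete answer would include the Airy, Pearcey and discrete Hermite limits of \cite{BNNS} and the fixed-$q$ limits of \cite{Ni}.
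\item What is the best constant in front of $\log N$ in \eqref{eq:rigid}?
\item Is there an analogous criterion for the symplectic and orthogonal dual pairs? For local limits in the symplectic case, see \cite{NNS}.
\end{enumerate}

\end{document}
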